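# Bogoliubov modes bound to the edge of a hard wall in a Bose-Einstein condensate: a sharp criterion at all wavenumbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a repulsive Bose-Einstein condensate described by the Gross-Pitaevskii equation. It is confined by a hard wall that is bent along a straight edge, sharp or rounded, with opening angle $\theta$. For a flat wall, $\theta=\pi$, the lowest Bogoliubov branch is the surface phonon. We prove that for every $\theta<\pi$ and every wavenumber $k$ along the edge, a mode localized at the edge lies strictly below the surface phonon. For $\theta\ge\pi$ nothing lies below it. The edge branch starts as $\omega=ck\,[1-\frac18(k\xi)^2\cot^2(\theta/2)]$, and its binding energy at $k\to\infty$ exceeds the flat-wall value $0.158\,mc^2$. The Landau velocity for flow along the edge is therefore smaller than the speed of sound if and only if $\theta<\pi$.

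## I. Introduction

The Gross-Pitaevskii equation (GPE) describes a dilute Bose-Einstein condensate, and the Bogoliubov-de Gennes equations (BdGE) describe its small oscillations. Next to a flat impenetrable wall the condensate is one half of a dark soliton, whose stability was examined by Kuznetsov and Turitsyn [1].

Pikhitsa [2], and then Pikhitsa and Fischer [3], studied the excitations bound to such a wall. They found a surface phonon split from the bulk spectrum. Its dispersion has no cubic term at small $k$, and its binding energy tends to $\frac18(\sqrt{17}-3)^2mc^2\approx0.158\,mc^2$ at large $k$. They also proposed an algebraic dispersion equation for all $k$, to which we return in Sec. VI. Surface modes in a soft linear potential were treated by Anglin [4].

These works concern planar surfaces, whereas containers such as optical box traps [5] have edges. Edges are known to guide waves in elasticity [6]. The closest rigorous model is the Laplacian in a sector with an attractive Robin condition. It has a bound state exactly when $\theta<\pi$, with energy proportional to $-1/\sin^2(\theta/2)$ [7,8]. For a condensate the problem is harder. The stationary profile in a wedge is not known explicitly, the BdGE form a coupled system, and the variables do not separate. We know of no earlier treatment of this problem.

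Here we extend the theory of the wall-bound mode from $\theta=\pi$ to all opening angles. We decide at every wavenumber whether the edge binds a new mode, and we find its dispersion in both limits. The main new ingredient is a property of the flat wall: its surface mode is a concave function of the condensate amplitude. Combined with a gradient inequality of Modica type, this makes an explicit profile unnecessary.

## II. Basic equations

We measure lengths in units of $\xi=\hbar/mc$ and energies in units of $mc^2$, so that the GPE is
$$i\psi_t=-\tfrac12\nabla^2\psi+(|\psi|^2-1)\psi .$$
The condensate fills $\Omega\times\mathbb R$ and vanishes on its boundary, where
$$\Omega=\{(x_1,x_2):x_1>h(x_2)\},\qquad 0<\theta<2\pi .$$
For a *sharp* edge, $h=|x_2|\cot(\theta/2)$. For a *rounded* edge, $h$ is smooth, has this form for large $|x_2|$, and is convex if $\theta<\pi$ and concave if $\theta>\pi$. For $\theta=\pi$, $h=0$.

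The stationary condensate is the bounded positive solution of
$$\nabla^2\Psi=-2\Psi(1-\Psi^2),\qquad \Psi|_{\partial\Omega}=0. \tag{1}$$
We write $n=\Psi^2$. For a perturbation with wavenumber $k>0$ along the edge, put $\kappa=k/\sqrt2$. In the variables of [2] the BdGE are
$$(L_1+\kappa^2)\psi_1=\varepsilon\psi_2,\qquad (L_2+\kappa^2)\psi_2=\varepsilon\psi_1, \tag{2}$$
$$L_1=-\tfrac12\nabla^2+3n-1,\qquad L_2=-\tfrac12\nabla^2+n-1,$$
with $\psi_1=\psi_2=0$ on $\partial\Omega$. Equivalently $\mathcal H_\varepsilon\psi=0$, where
$$\mathcal H_\lambda=-\tfrac12\nabla^2+V_\lambda(\Psi),\qquad V_\lambda(y)=\begin{pmatrix}3y^2-1+\kappa^2&-\lambda\\-\lambda&y^2-1+\kappa^2\end{pmatrix}.$$
Let $Q_\lambda$ be the quadratic form of $\mathcal H_\lambda$ on real functions in $H_0^1(\Omega)^2$.

We shall repeatedly use the ground-state substitution. If $W=(W_1,W_2)$ has positive components, integration by parts gives
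$$Q_\lambda[(W_1\varphi_1,W_2\varphi_2)]=\int\sum_j\Big[\tfrac12W_j^2|\nabla\varphi_j|^2+W_j(\mathcal H_\lambda W)_j\,\varphi_j^2\Big]+\lambda\int W_1W_2(\varphi_1-\varphi_2)^2. \tag{3}$$
Its scalar version and $L_2\Psi=0$ give $\langle\Psi\varphi,L_2\Psi\varphi\rangle=\frac12\int n|\nabla\varphi|^2$. Hence $L_1\ge L_2\ge0$. The bottom of the excitation spectrum is
$$\varepsilon_\Omega(k)=\sup\{\lambda\ge0:\ Q_\lambda\ge0\}. \tag{4}$$
Indeed, $\mathcal H_\lambda\ge(1-\lambda/\varepsilon_\Omega)\kappa^2$ is invertible for $0\le\lambda<\varepsilon_\Omega$, and at $\lambda=\varepsilon_\Omega$ its spectrum starts at zero.

In the bulk, $V_\lambda(1)$ is positive definite exactly when $\lambda$ is below the Bogoliubov energy $\varepsilon_B=k\sqrt{1+k^2/4}$.

For the flat wall, $\Psi=\tanh x$ on $x>0$, and we denote (4) by $\varepsilon_w(k)$. Let $e$ be the null vector of $V_{\varepsilon_B}(1)$. The function $\psi=e\,\Psi\exp(-\delta x)$ has
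$$Q_{\varepsilon_B}=\int_0^\infty n\big[\tfrac12\delta^2|e|^2-2e_1^2(1-n)\big]\exp(-2\delta x)\,dx,$$
which is negative for small $\delta>0$. Thus $\varepsilon_w<\varepsilon_B$, and the one-dimensional problem has a decaying solution at $\varepsilon=\varepsilon_w$. This is the surface phonon. Both its components can be taken positive, because it is a ground state of an operator with negative off-diagonal entries.

**Theorem.** *Let the edge be sharp or rounded.*

*(a) If $\theta<\pi$, then $\varepsilon_\Omega(k)<\varepsilon_w(k)$ for every $k>0$. Moreover, $\varepsilon_\Omega(k)$ is an isolated simple eigenvalue of (2), with an eigenfunction square integrable over $\Omega$.*

*(b) If $\theta\ge\pi$, then $\varepsilon_\Omega(k)=\varepsilon_w(k)$ for every $k>0$.*

*(c) If $\theta<\pi$, then as $k\to0$*
$$\varepsilon_\Omega(k)=k-\frac{k^3}{8}\cot^2\frac\theta2+o(k^3). \tag{5}$$

*(d) As $k\to\infty$, $\varepsilon_\Omega=\kappa^2+1-\Delta_\Omega+O(\kappa^{-2})$. Here $\Delta_\Omega>\Delta_w=\frac18(\sqrt{17}-3)^2$ if $\theta<\pi$, and $\Delta_\Omega=\Delta_w$ otherwise.*

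*(e) The Landau velocity $v_c=\inf_{k>0}\varepsilon_\Omega(k)/k$ is less than $1$ if $\theta<\pi$, and equals $1$ otherwise.*

## III. Boundary conditions and the condensate profile

A solution of (1) exists by monotone iteration. The constant $1$ is a supersolution, and a small multiple of the first Dirichlet eigenfunction of a large disc is a subsolution. Berestycki, Caffarelli and Nirenberg [9, Theorems 1.1 and 1.2] proved the following for any epigraph with Lipschitz constant $\ell$:

- The bounded positive solution is unique, and $0<\Psi<1$.
- $\Psi\to1$ uniformly as the distance from the wall grows.
- $\partial_1\Psi+a\,\partial_2\Psi>0$ for $|a|<1/\ell$.

In particular $\Psi$ has no critical points. By elliptic estimates and uniqueness in a half-plane, $\Psi$ converges in $C^1$ to the flat-wall profile as one recedes from the edge along either face. Therefore the function
$$P=|\nabla\Psi|^2-(1-\Psi^2)^2$$
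tends to zero as $|x|\to\infty$ in $\Omega$. For the flat wall $P\equiv0$.

**Lemma 1.** *$P<0$ in $\Omega$ if $\theta<\pi$, and $P>0$ in $\Omega$ if $\theta>\pi$.*

The inequality $P\le0$ is of the type proved by Modica [10] and, for smooth mean-convex domains, by Farina and Valdinoci [11]. The two-sided maximum principle used below belongs to the planar $P$-function method of Payne and Philippin [12].

*Proof.* At a given point let $\nu=\nabla\Psi/|\nabla\Psi|$ and let $t$ be the perpendicular unit vector. Subscripts denote components of the gradient and the Hessian. From (1),
$$P_\nu=-2|\nabla\Psi|\Psi_{tt},\qquad P_t=2|\nabla\Psi|\Psi_{\nu t},\qquad \nabla^2P=4(\Psi_{\nu t}^2-\Psi_{\nu\nu}\Psi_{tt}).$$
Substituting $\Psi_{\nu\nu}=\nabla^2\Psi-\Psi_{tt}$, we obtain
$$|\nabla\Psi|^2\,\nabla^2P=\big(\nabla P+2(\nabla^2\Psi)\nabla\Psi\big)\cdot\nabla P .$$
This equation has no zero-order term. Hence $P$ has no interior maximum or minimum unless it is constant.

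At a smooth boundary point $\nabla\Psi\ne0$, $\nu$ is the inward normal, and $\Psi_{tt}=-\Gamma|\nabla\Psi|$. Here $\Gamma$ is the curvature of the wall, nonnegative for convex $\Omega$. Thus $P_\nu=2\Gamma|\nabla\Psi|^2$. By Hopf's lemma, a nonconstant $P$ cannot attain its maximum there if $\theta<\pi$, or its minimum if $\theta>\pi$.

Near a sharp vertex, the standard corner expansion [13] gives $|\nabla\Psi|\asymp|x|^{\pi/\theta-1}$. Its leading coefficient is nonzero because $\Psi$ is positive and superharmonic. So $P\to-1$ at the vertex if $\theta<\pi$, and $P\to+\infty$ if $\theta>\pi$.

In all cases $P$ is nonconstant, either because of the vertex or because $\Gamma\not\equiv0$. Suppose $\theta<\pi$ and $P\ge0$ somewhere in $\Omega$. Since $P\to0$ at infinity, $P$ would attain its maximum at an interior or smooth boundary point, which is impossible. For $\theta>\pi$ the same argument applies to the minimum. ∎

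**Lemma 2.** *Always $\varepsilon_\Omega\le\varepsilon_w$. If the inequality is strict, $\varepsilon_\Omega$ is an isolated simple eigenvalue.*

*Proof.* Multiply the surface phonon by a long, slowly varying envelope placed far out along one face. After normalization, $Q_{\varepsilon_w}$ is arbitrarily small on this function, while $\langle\psi_1,\psi_2\rangle$ stays bounded below by a positive constant. Hence $\varepsilon_\Omega\le\varepsilon_w$.

Now let $0\le\lambda<\varepsilon_w$, and let $\psi$ be supported in $|x|>R$. Split $\psi$ by a quadratic partition of unity in the polar angle into two parts adjoining the faces and one part between them. The localization error is $O(R^{-2})\|\psi\|^2$. On the three supports, $\Psi$ is uniformly close to a flat-wall profile or to $1$. Therefore
$$Q_\lambda[\psi]\ge\big[(1-\lambda/\varepsilon_w)\kappa^2-o(1)\big]\|\psi\|^2\qquad(R\to\infty).$$
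By Persson's theorem [14], the essential spectrum of $\mathcal H_\lambda$ is strictly positive. So the spectrum of (2) in $(0,\varepsilon_w)$ is discrete. If $\varepsilon_\Omega<\varepsilon_w$, zero is the lowest eigenvalue of $\mathcal H_{\varepsilon_\Omega}$. It is simple by the Perron-Frobenius argument. ∎

The function $P$ enters the BdGE through the chain rule. For any function $G(y)$, Eq. (1) gives
$$\nabla^2G(\Psi)=\big[(1-y^2)\big((1-y^2)G'\big)'\big]_{y=\Psi}+P\,G''(\Psi). \tag{6}$$
The bracket is $d^2G/dx^2$ for $y=\tanh x$. A flat-wall solution, written as a function of the amplitude, thus solves the same equation in the wedge up to the single term $PG''$.

## IV. Long-wavelength solution

We prove (c). Let $\theta<\pi$, $\sigma=\sin(\theta/2)$ and $d=\sigma\,(x_1-h(x_2))$. The distance to the wall lies between $d$ and $d/\sigma$. Constants $C$ depend only on $\Omega$ and on the fixed parameters.

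Where $\Psi\ge\frac12$ we have $\nabla^2(1-\Psi)\ge\frac32(1-\Psi)$. Comparison with a radial solution on discs gives $1-\Psi\le Ce^{-d}$. By Sec. III we also have $\partial_1n>0$, $x\cdot\nabla n\ge0$ and $|\nabla\Psi|\le1-n$.

Call a function *short-ranged* if it is $O(e^{-\gamma d})$ for some $\gamma>0$. For $\beta>0$ put
$$N[\varphi]=\int n\,(|\nabla\varphi|^2+\beta^2\varphi^2).$$
The inequalities below are proved for $\varphi\in C_c^\infty(\Omega)$ and extend by density to all $\varphi$ with $\Psi\varphi\in H^1_0(\Omega)$.

**Lemma 3.**

*(i) $\beta\int(\partial_1n)\varphi^2\le N$, with equality for $\varphi=e^{-\beta x_1}$.*

*(ii) $\beta\gamma\sigma\int ne^{-\gamma d}\varphi^2\le N$ for every $\gamma>0$.*

*(iii) If $w$ is short-ranged and tends to zero at infinity, then $\beta\int n|w|\varphi^2=o(1)N$ as $\beta\to0$, uniformly in $\varphi$.*

*(iv) $\int n(|\nabla\varphi|^2+\varphi^2)\le C\langle\Psi\varphi,L_1\Psi\varphi\rangle$.*

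*Proof.* Expanding $\int n|\nabla\varphi+X\varphi|^2\ge0$ gives, for a vector field $X$,
$$N\ge\int\big[\nabla\cdot(nX)+n(\beta^2-|X|^2)\big]\varphi^2 .$$
The choice $X=(\beta,0)$ proves (i). The choice $X=(\beta(1-e^{-\gamma d}),0)$ proves (ii).

For (iii), take $X=ax\rho^{-3/2}$ with $\rho=\sqrt{1+|x|^2}$ and $a=\sqrt\beta/2$. Then $X\cdot\nabla n\ge0$ and $\nabla\cdot X\ge\frac12a\rho^{-3/2}$. Also
$$|X|^2\le a^2/\rho\le\tfrac14a\rho^{-3/2}+\beta^2,$$
as one sees by separating the cases $\sqrt\rho\le1/(4a)$ and $\sqrt\rho>1/(4a)$. Hence $N\ge\frac18\sqrt\beta\int n\rho^{-3/2}\varphi^2$. Any fixed disc therefore contributes $O(\sqrt\beta)N$ to the expression in (iii). Outside a large enough disc $|w|\le\eta e^{-\gamma d/2}$, with $\eta$ as small as we please, and (ii) applies.

For (iv), use $1\le C(e^{-d}+n)$ and (ii):
$$\int n\varphi^2\le\frac C\beta\int n|\nabla\varphi|^2+C\beta\int n\varphi^2+C\int n^2\varphi^2 .$$
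Fix $\beta$ small and absorb the middle term. Since $\langle\Psi\varphi,L_1\Psi\varphi\rangle=\int(\frac12n|\nabla\varphi|^2+2n^2\varphi^2)$, this proves (iv). ∎

Now fix $b>0$ and set
$$\beta=bk^2,\qquad \lambda^2=\varepsilon_B^2-\beta^2\Big(1+\frac{k^2}4\Big),\qquad \tau=\frac{\lambda}{2+\kappa^2}. \tag{7}$$
Then $\kappa^2-\tau^2(2+\kappa^2)=\beta^2/2$ and $\tau^2=\frac{\beta}{4b}(1+o(1))$. We determine the sign of $Q_\lambda$ for small $k$.

For the flat wall, the equation $L_1U=\Psi$ has the solution $U=\frac12(\Psi+x\Psi')$, which also appears in [2]. In terms of the amplitude,
$$U(y)=yF(y),\qquad F=\frac{1+g}2,\qquad g=\frac{1-y^2}{y}\operatorname{artanh}y .$$
In the wedge, with $y=\Psi$, Eq. (6) gives
$$L_1(\Psi F)=\Psi(1-w),\qquad w=\frac{P\,U''(\Psi)}{2\Psi},\qquad U''=-\operatorname{artanh}y-\frac y{1-y^2}.$$
Since $|P|\le(1-n)^2$, the function $w$ is short-ranged. It tends to zero at infinity because $P$ does. Moreover $g$ is short-ranged, $\frac12\le F\le1$, and $\nabla F$ is bounded.

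Write an arbitrary pair as $\psi_2=\Psi\varphi$, $\psi_1=\Psi(2\tau F\varphi+\chi)$. Using the scalar ground-state substitution with $\Psi F$ for $L_1$, and with $\Psi$ for $L_2$, we obtain the exact expression
$$\begin{aligned}Q_\lambda={}&\tfrac12N[\varphi]-2\tau^2\!\int ng\varphi^2+\tau^2\!\int n\big[(\kappa^2g^2-4Fw)\varphi^2+2F^2|\nabla\varphi|^2\big]\\&+2\tau\!\int n\big[(\kappa^2g-2w)\chi\varphi+(F\nabla\chi-\chi\nabla F)\cdot\nabla\varphi\big]+\langle\Psi\chi,(L_1+\kappa^2)\Psi\chi\rangle .\end{aligned}$$
By Lemma 3(ii) and (iii), the third term is $o(1)N$. By Lemma 3(iv) and the Cauchy-Schwarz inequality, the minimum of the second line over $\chi$ lies between zero and
$$-C\tau^2\int n\big[(\kappa^4g^2+w^2)\varphi^2+|\nabla\varphi|^2\big]=o(1)N .$$
Thus $\min_{\psi_1}Q_\lambda=\frac12N-2\tau^2\int ng\varphi^2+o(1)N$, uniformly in $\varphi$.

To evaluate the remaining integral, let $J(y)=y-(1-y^2)\operatorname{artanh}y$ and $q=\partial_1\Psi/(1-n)$. Since $J'=2y^2g/(1-y^2)$,
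$$2\sigma ng=\partial_1n+\partial_1\big(J(\Psi)-n\big)+2ng\,(\sigma-q).$$
We have $0<q<1$, and $q\to\sigma$ along both faces. So Lemma 3(iii) applies to $g(\sigma-q)$. Also $|J(\Psi)-n|\le Cne^{-d/2}$, so integration by parts and Lemma 3(ii) give
$$\Big|\int\varphi^2\,\partial_1\big(J(\Psi)-n\big)\Big|\le C\int ne^{-d/2}|\varphi||\nabla\varphi|\le C\beta^{-1/2}N .$$
Collecting terms,
$$\min_{\psi_1}Q_\lambda=\tfrac12N-\frac{\beta}{4b\sigma}\int(\partial_1n)\varphi^2+o(1)N. \tag{8}$$

Now apply Lemma 3(i). If $b>1/(2\sigma)$, the right side of (8) is nonnegative for all $\varphi$ when $k$ is small. If $b<1/(2\sigma)$, it is negative for $\varphi=e^{-\beta x_1}$, which has the form of the Robin-sector ground state [7]. By (4) and (7),
$$\varepsilon_\Omega^2=k^2+\frac{k^4}4-\frac{k^4}{4\sigma^2}+o(k^4),$$
which is (5).

The binding energy $\varepsilon_B-\varepsilon_\Omega$ therefore starts as $k^3/[8\sin^2(\theta/2)]$. Setting $\theta=\pi$ in this expression recovers the flat-wall value of [2]. At a right-angled edge the binding is twice as large.

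## V. Short-wavelength solution

We prove (d). Let $K=-\frac12\nabla^2+2n-2$ with zero boundary conditions, and let $-\Delta_\Omega$ be the bottom of its spectrum. With $\psi_{1,2}=(u\pm v)/\sqrt2$,
$$Q_\lambda=\langle u,(K+\kappa^2+1-\lambda)u\rangle+\langle v,(K+\kappa^2+1+\lambda)v\rangle+2\langle u,nv\rangle .$$
Taking $v=0$ bounds $\varepsilon_\Omega$ from above. For a lower bound use $K+1=L_2+n\ge0$ and $2|\langle u,nv\rangle|\le\kappa^{-2}\|u\|^2+\kappa^2\|v\|^2$. The result, valid for all $\kappa>0$, is
$$\kappa^2+1-\Delta_\Omega-\kappa^{-2}\le\varepsilon_\Omega\le\kappa^2+1-\Delta_\Omega .$$

For the flat wall, the ground state of $K$ is [2]
$$G_\infty(y)=y(1-y^2)^{\alpha/2},\qquad \alpha=\frac{\sqrt{17}-3}2,\qquad \Delta_w=\frac{\alpha^2}2 .$$
Since $0<\alpha<2$, all nonzero Taylor coefficients of $G_\infty$ after the linear one are negative. So $G_\infty''<0$ on $(0,1)$. In the wedge, Eq. (6) gives $(K+\Delta_w)G_\infty(\Psi)=-\frac12PG_\infty''(\Psi)$. Hence
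$$\langle G_\infty\varphi,(K+\Delta_w)G_\infty\varphi\rangle=\tfrac12\int\big[G_\infty^2|\nabla\varphi|^2-P\,G_\infty G_\infty''\,\varphi^2\big]. \tag{9}$$

If $\theta\ge\pi$, Lemma 1 shows that (9) is nonnegative, so $\Delta_\Omega\le\Delta_w$. Trial functions placed far along a face give equality.

If $\theta<\pi$, the second term in (9) is negative. Choose $\varphi=\varphi_R$ equal to $1$ for $|x|<R$ and to $0$ for $|x|>2R$, with $|\nabla\varphi_R|\le C/R$. The function $G_\infty(\Psi)$ is bounded and tends to zero uniformly away from the wall. Therefore
$$\int G_\infty^2|\nabla\varphi_R|^2\le CR^{-2}\int_{\Omega\cap\{|x|<2R\}}G_\infty^2\longrightarrow0. \tag{10}$$
The second term stays below its strictly negative value over a fixed disc. So (9) is negative for large $R$, and $\Delta_\Omega>\Delta_w$. Slowly varying cutoffs of this kind are familiar from bent waveguides [15].

## VI. Solution of the binding problem at arbitrary wavenumber

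The argument of Sec. V uses only the concavity of $G_\infty$. At finite $k$ we have no explicit formula for the surface phonon, but the concavity survives.

**Lemma 4.** *Let $k>0$. Write the flat-wall surface phonon as $G(y)=(G_1,G_2)$, where $y=\tanh x$ and $G_j>0$ on $(0,1)$. Then $G_1''<0$ and $G_2''<0$ on $(0,1)$.*

*Proof.* Put $\varepsilon=\varepsilon_w$ and $V=V_\varepsilon$. The function $G$ solves
$$\tfrac12(1-y^2)\big((1-y^2)G'\big)'=V(y)\,G. \tag{11}$$
It is odd, because $G(0)=0$ and the equation is invariant under $y\to-y$. The only singular points of (11) are $y=\pm1$ and $y=\infty$, and they are regular. So $G$ continues analytically to the plane cut along the real rays $|y|\ge1$.

At $y=1$ the Frobenius exponents are $\pm\alpha_j/2$, where $\alpha_j^2/2>0$ are the eigenvalues of $V(1)$. The decaying solution contains only the positive exponents. Thus $G\to0$ as $y\to\pm1$ from any direction.

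*Behavior at infinity.* Put $y=\coth z$. Equation (11) becomes
$$\tfrac12G_{zz}=V(\coth z)\,G,\qquad \coth^2z=z^{-2}+\tfrac23+O(z^2). \tag{12}$$
At $z=0$ the exponents are $-2,3$ for the first component and $-1,2$ for the second. The Frobenius expansion shows that every solution has the form
$$G_1=Az^{-2}+O(1),\qquad G_2=Bz^{-1}+\varepsilon A+O(z). \tag{13}$$
Logarithms enter only at higher order, and a solution with $A=B=0$ vanishes at $z=0$. In particular $G=O(|y|^2)$ at infinity.

Consider the branch in the upper half of the $y$-plane. An odd real analytic function is purely imaginary on the imaginary axis. By (13), $A$ is then purely imaginary and $B$ is real.

*Sign on the cut.* For real $z>0$ let $Z(z)=\operatorname{Im}G(\coth z+i0)$. This is a real solution of (12), and it tends to zero as $z\to\infty$. Its coefficients in (13) are $\operatorname{Im}A$ and $0$. Replace $Z$ by $-Z$ if necessary, so that the first of these is nonnegative. Then $\liminf_{z\to0}Z_j\ge0$ for both components.

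We claim that $Z\ge0$. Let $e$ be the eigenvector of $V(1)$ for its lower eigenvalue. Its components are positive, and so are those of $V(1)e$. Since $\coth z>1$, the components of $V(\coth z)e$ are positive too.

Suppose the infimum of $Z_j(z)/e_j$ over $j$ and $z$ were $-\mu<0$. It would be attained at some $j$ and some finite $z>0$. The off-diagonal entries of $V$ are negative, so at that point
$$0\le\tfrac12(Z_j)_{zz}=(VZ)_j\le-\mu\,(Ve)_j<0,$$
a contradiction. Hence $\operatorname{Im}G_j(t+i0)$ does not change sign for $t>1$.

*Dispersion integral.* Apply Cauchy's formula for the third derivative to the cut plane. The large circle does not contribute, since $G=O(|y|^2)$. Using oddness, we get for $-1<y<1$
$$G_j'''(y)=\frac6\pi\int_1^\infty\operatorname{Im}G_j(t+i0)\Big[\frac1{(t-y)^4}+\frac1{(t+y)^4}\Big]dt .$$
So $G_j'''$ either has one strict sign or vanishes identically. In the latter case the odd function $G_j$ would be linear, which is incompatible with $G_j>0$ and $G_j(1)=0$. Since $G_j''(0)=0$, it follows that $G_j''$ has one strict sign on $(0,1)$. That sign is negative, because $G_j$ is positive and vanishes at both ends. ∎

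**Proof of (a) and (b).** Put $W=G(\Psi)$ in the wedge. By (6) and (11),
$$\mathcal H_{\varepsilon_w}W=-\tfrac12P\,G''(\Psi). \tag{14}$$

If $\theta\ge\pi$, Lemmas 1 and 4 show that both components of (14) are nonnegative. Every term in (3) is then nonnegative, so $Q_{\varepsilon_w}\ge0$. Together with Lemma 2 this gives $\varepsilon_\Omega=\varepsilon_w$.

If $\theta<\pi$, both components of (14) are strictly negative. Take $\varphi_1=\varphi_2=\varphi_R$ in (3). This is admissible because $W$ is locally Lipschitz and vanishes on the wall. We obtain
$$Q_{\varepsilon_w}[W\varphi_R]=\tfrac12\int|W|^2|\nabla\varphi_R|^2-\tfrac12\int P\;G(\Psi)\cdot G''(\Psi)\,\varphi_R^2 .$$
The first term tends to zero as in (10), and the second stays below a fixed negative number. Hence $Q_{\varepsilon_w}$ takes negative values, and $\varepsilon_\Omega<\varepsilon_w$. Lemma 2 completes the proof. ∎

**Proof of (e).** For $\theta<\pi$, Eq. (5) gives $v_c<1$. For $\theta\ge\pi$ we have $\varepsilon_\Omega=\varepsilon_w<\varepsilon_B$, and $\varepsilon_B/k\to1$ as $k\to0$. It remains to check the auxiliary fact that $\varepsilon_w>k$.

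Let $0<s<1$ and $M=1-s^2$. On the half-line define the positive functions
$$W_1=\frac{\tanh x\cosh sx-s\sinh sx}{\cosh x},\qquad W_2=\sqrt M\,\frac{\sinh sx}{\cosh x}.$$
Direct differentiation gives
$$(L_1-\tfrac32M)W_1=s\sqrt M\,W_2,\qquad (L_2+\tfrac12M)W_2=s\sqrt M\,W_1 .$$
The substitution (3), applied to this shifted system, shows that its quadratic form is nonnegative. Therefore
$$Q_\lambda\ge(\kappa^2+\tfrac32M)\|\psi_1\|^2+(\kappa^2-\tfrac12M)\|\psi_2\|^2-2(\lambda-s\sqrt M)\langle\psi_1,\psi_2\rangle .$$
For $M\le2\kappa^2$, the right side is nonnegative at $\lambda=s\sqrt M+\sqrt{(\kappa^2+\frac32M)(\kappa^2-\frac12M)}$. Choosing $s^2=1/(1+k^2)$, we find
$$\varepsilon_w(k)\ge k\,\frac{1+k^2\sqrt{1+k^2/4}}{1+k^2}>k. \tag{15}$$
This proves (e). ∎

We have defined $\varepsilon_w$ by the BdGE and have not used the algebraic equation of [2,3], because that equation is only approximate. Its derivation applies Gauss's summation formula to noncommuting matrices. In the notation of [3, Eq. (32)] it reads
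$$(3r+\kappa^2)(3p+\kappa^2)=(3l+\varepsilon)^2 .$$
Put $\varepsilon^2=\varepsilon_B^2-D^2\kappa^4$ and let $\kappa\to0$. The definitions in [3] give $r\simeq1$, $l\simeq\varepsilon/2$ and $p\simeq(1+D)\kappa^2/2$, so that $D=10/9$. The equation thus predicts $\varepsilon\simeq k-\frac{19}{648}k^3$, contrary to (15). The directly derived constant $\Delta_w$ of [2,3] is not affected.

## VII. Conclusion

A flat hard wall is the borderline case in the family of wedges. Any convex bend, however slight and whether sharp or rounded, splits an edge branch from the surface phonon at every wavenumber. A reflex bend never does.

The long-wavelength dispersion of the edge branch depends only on the opening angle. For a right angle it is
$$\omega\simeq ck\,\big[1-(k\xi)^2/8\big],$$
with a cubic term opposite to that of the bulk phonon. Uniform flow along a convex edge therefore becomes energetically unstable below the speed of sound, although flow along a flat wall does not. At short wavelengths the edge binds excitations more strongly than $0.158\,mc^2$.

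We have not obtained a closed formula for the edge branch at intermediate $k$, nor counted the higher edge branches that a narrow wedge may carry. The flexible wall of [2,3] is also left outside this analysis.
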